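\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\al}{\mathfrak a}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\w}{\mathrm w}
\newcommand{\ev}{\mathbf e}
\newcommand{\jj}{\hat\jmath}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ad}{Ad}
\newenvironment{stmt}[1]{\par\bigskip\noindent{\bf #1:}~~\itshape}{\par\medskip}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1:}~~}{\hfill$\square$\par\medskip}

\begin{document}
\title{Asymptotic Commutativity and Lightlike Translations}
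\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A von Neumann algebra that is mapped into itself by translations of positive
energy, as a wedge algebra is by lightlike translations, may or may not contain
strictly local observables. We show that the rate of decrease of commutators
decides whether they generate it. Suppose that a generating family of operators,
invariant under the modular group, commutes with its translates by $x$ up to
terms of order $\exp(-\epsilon\sqrt x)$. Then the vacuum is cyclic for the
relative commutants, and the algebra belongs to a local M\"obius covariant net.
The converse also holds. The exponent $1/2$ is optimal: a Poisson construction
gives an inclusion in which commutators decrease in norm like $\exp(-x^\gamma)$
for every $\gamma<1/2$, while the relative commutant is trivial and the algebra
is not even injective. Both results are then applied to double cone algebras in
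two spacetime dimensions.
\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $\Hs$, with a cyclic and
separating unit vector $\Omega$, and let $U(x)=e^{ixP}$ be a strongly continuous
unitary group. The example to keep in mind is the algebra of observables of the
wedge $W_R=\{x_1>|x_0|\}$ in the vacuum sector, with $U(x)$ the translation by
$x(\hat x_0+\hat x_1)$. We assume throughout that\\
(a) the generator $P$ is positive;\\
(b) $\M_x=U(x)\M U(-x)$ is contained in $\M$ for $x\geq0$;\\
(c) the kernel of $P$ is $\CC\Omega$.\\
Such data are called a Borchers triple. Let $J$ and $\Delta$ be the modular
objects of $(\M,\Omega)$, and put $D(\lambda)=\Delta^{-i(\log\lambda)/2\pi}$ for
$\lambda>0$. Borchers' theorem \cite{Bo} states that
\begin{equation}\label{borchers}
D(\lambda)U(x)D(\lambda)^{-1}=U(\lambda x),\qquad JU(x)J=U(-x).
\end{equation}
We write $\alpha_x=\Ad U(x)$, $\sigma_\lambda=\Ad D(\lambda)$ and
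$\omega=\ip{\Omega}{\,\cdot\,\Omega}$, so that $\sigma$ is the modular group with
a multiplicative parameter. Scalar products are linear in the second entry.

The relations among positivity, isotony and covariance are well understood.
Davidson \cite{Da} separated their operator-theoretic content from their von
Neumann-algebraic content, and the results of Wiesbrock \cite{Wi} and of Araki
and Zsid\'o \cite{AZ} recover $U$ from the half-sided modular inclusion
$\M_1\subset\M$. What these results leave open is the point on which \cite{Da}
ends: whether intersections of the algebras contain anything. Here the
intersection in question is the relative commutant
\[
\C=\M\cap\M_1',
\]
the algebra of observables localized in the interval $(0,1)$ of the light ray.
The triple is called \emph{standard} if $\Omega$ is cyclic for $\C$, and
\emph{singular} if $\C=\CC1$. By a theorem of Guido, Longo and Wiesbrock
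\cite{GLW}, the algebras $\M_x\cap\M_y'$ of a standard triple extend to a local
M\"obius covariant net on the circle. Singular triples were first found by Longo,
Tanimoto and Ueda \cite{LTU}, and others by Lechner and Scotford \cite{LS} and by
Correa da Silva and Lechner \cite{CL}. It is much harder to prove that a triple
is \emph{not} singular. The inclusion $\M_1\subset\M$ is never split, so the
nuclearity method used for spacelike inclusions \cite{BL} does not apply. The
criterion of \cite{LS} is necessary and sufficient, but its authors point out
that it seems difficult to use in this direction, and they ask for tools to
decide the question.

In this paper we show that it is enough to find operators that commute
\emph{approximately} at large distances, and we find the exponent at which this
ceases to be true. Let us say that a function $\Phi(x,\lambda)$ \emph{decreases
at the critical rate} if for every compact set $K\subset(0,\infty)$ there are
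$C,\epsilon>0$ with
\begin{equation}\label{rate}
|\Phi(x,\lambda)|\leq C\exp(-\epsilon\sqrt x\,)\qquad(x\geq0,\ \lambda\in K).
\end{equation}
Our main result (Theorem 6) is that a triple is standard if and only if
$\|[A,\alpha_x\sigma_\lambda(B)]\|$ decreases at the critical rate for all $A,B$
in some generating set. The hypothesis concerns one pair of operators at a time,
and none of them is assumed to be local or close to a local operator. The
conclusion is exact locality, and with it M\"obius covariance. A version for a
single operator (Theorem 5) characterizes the triples that are not singular.
In the opposite direction (Theorem 10), we construct a singular triple in which
the same commutators are $O(\exp(-x^\gamma))$, for any prescribed $\gamma<1/2$.
Its algebra is a non-injective factor, although both the translations and the
modular group act in an asymptotically abelian way.

The closest earlier result known to us belongs to Wightman theory. Borchers and
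Pohlmeyer \cite{BP} showed that a covariant field whose commutators decrease
sufficiently fast in spacelike directions is local. There the given field turns
out to be local itself. Here the given operators generally are not, and the local
ones have to be manufactured from them. We do so by a scaling limit of the kind
used by Fredenhagen and J\"or\ss{} \cite{FJ} to extract pointlike fields from a
conformal net. They have the conformal group at their disposal to control the
limit; we must obtain its existence from the decrease of commutators alone.

Section 2 contains the operator-theoretic part of the argument, an expansion of
vectors at low energy. Section 3 converts the terms of this expansion into local
operators, and Section 4 assembles the characterization of standard triples.
Section 5 constructs the example showing that the exponent is optimal. Section 6
treats double cone algebras in two dimensions.

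\section{Low-Energy Expansions}

This section uses only the relations (\ref{borchers}) and the positivity of $P$.
By the Stone--von Neumann theorem (see \cite{Da}, Proposition 2 and the remark
following Theorem 3), there is a Hilbert space $\K$ with a conjugation
$v\mapsto\bar v$ such that $\Omega^\perp=L^2((0,\infty),dp/p;\K)$ and
\[
(U(x)\psi)(p)=e^{ixp}\psi(p),\qquad (D(\lambda)\psi)(p)=\psi(\lambda p),\qquad
(J\psi)(p)=\overline{\psi(p)}.
\]
Let $R=\overline{\M^\sa\Omega}$, the real space of vectors fixed by
$J\Delta^{1/2}$. A \emph{regularization} of $\psi_0\in R\cap\Omega^\perp$ is a
vector
\[
\psi=\int k(s)D(s)\psi_0\,\frac{ds}s,
\]
with $k\in C_c^\infty(0,\infty)$ real. The vectors
$\Delta^{\vartheta/2\pi}\psi_0$, $0\leq\vartheta\leq\pi$, form a continuous arc
in $L^2$. Hence $\psi(re^{i\vartheta})=(\Delta^{\vartheta/2\pi}\psi)(r)$ defines
a bounded continuous $\K$-valued function on the closed upper half-plane. It is
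holomorphic in the interior and satisfies
\begin{equation}\label{reality}
\psi(0)=0,\qquad \psi(-p)=\overline{\psi(p)}\quad(p\in\RR).
\end{equation}

\begin{stmt}{Theorem 1}
Let $\psi_0\in R\cap\Omega^\perp$, and suppose that
$\Imag\ip{\psi_0}{U(x)D(\lambda)\psi_0}$ decreases at the critical rate. Then for
each regularization $\psi$ of $\psi_0$ there are vectors $v_1,v_2,\ldots\in\K$
and a constant $B$ such that
\begin{equation}\label{taylor}
\Big\|\psi(p)-\sum_{1\leq j<n}v_jp^j\Big\|\leq B^n\,n!\,p^n
\qquad(0<p\leq1,\ n\geq1).
\end{equation}
Moreover, every value $\psi(p)$ lies in the closed linear span of the $v_j$.
\end{stmt}

\begin{pf}{Theorem 1}
The hypothesis gives information only about scalar products of values of $\psi$.
Most of the work lies in passing from these to $\psi$ itself.

\smallskip\noindent\emph{Step 1: the scalar products are smooth.}
For $s,t>0$ and real $p$ let $G_{s,t}(p)=\ip{\psi(sp)}{\psi(tp)}$. By
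(\ref{reality}) we have $G_{s,t}(-p)=\overline{G_{s,t}(p)}$, and so
\[
2i\Imag\ip{D(s)\psi}{U(x)D(t)\psi}
=\int_{-\infty}^\infty e^{ixp}\,G_{s,t}(p)\,\frac{dp}p ,
\]
the integral converging absolutely. The left side changes sign under
$(x,s,t)\to(-x,t,s)$. By the hypothesis and (\ref{borchers}), it is therefore
bounded by $C\exp(-\epsilon\sqrt{|x|})$ for all real $x$, uniformly for $s,t$ in
a compact set. We have
$\int|x|^n\exp(-\epsilon\sqrt{|x|})\,dx=4\epsilon^{-2n-2}(2n+1)!$. Fourier
inversion thus shows that $G_{s,t}$ is smooth on $\RR$, with
\begin{equation}\label{gevrey}
|G_{s,t}^{(n)}(p)|\leq A^{n+1}(n!)^2
\end{equation}
for all $n$, where $A$ can be chosen uniformly for $s,t,p$ in compact sets.

For a real measure $\nu$ with finite support in $(0,\infty)$, put
\[
\psi_\nu(p)=\int\psi(tp)\,\nu(dt),\qquad m_j(\nu)=\int t^j\,\nu(dt).
\]
Let $N_n$ be the space of such measures with $m_j(\nu)=0$ for $0\leq j<n$.

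\smallskip\noindent\emph{Step 2: if $\psi_\nu(p)=O(|p|^n)$ for real $p\to0$, then
there is $v_\nu\in\K$ with $p^{-n}\psi_\nu(p)=v_\nu+O(p)$ as $p\downarrow0$.}
Let $\chi(p)=(-ip)^{-n}\psi_\nu(p)$. This function is bounded on the real axis
and grows at most polynomially at $0$. By the Phragm\'en--Lindel\"of principle it
is bounded on the upper half-plane. It also satisfies
$\chi(-p)=\overline{\chi(p)}$ for real $p\neq0$. Put
\[
F_\lambda(p)=\ip{\chi(p)}{\chi(\lambda p)}.
\]
For $\lambda>0$ and real $p$, this is $\lambda^{-n}p^{-2n}$ times a smooth
function vanishing to order $2n$ at the origin. So it is smooth in $p$, and by
(\ref{gevrey}) each of its derivatives is bounded near $p=0$, locally uniformly
in $\lambda$. Since $F_\lambda(-p)=\overline{F_\lambda(p)}$, the function
$\kappa(\lambda)=F_\lambda(0)$ is real. It is continuous, being a locally uniform
limit of continuous functions, and $\kappa(1)=\lim_{p\to0}\|\chi(p)\|^2$.

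We claim that $\kappa$ is constant. For $p>0$ the functions
$\lambda\mapsto F_\lambda(p)$ are holomorphic and uniformly bounded on the upper
half-plane. For every real $\lambda\neq0$, the Schwarz inequality gives
$\limsup_{p\downarrow0}|F_\lambda(p)|\leq\kappa(1)$. Take a weak$^*$ limit point
of their boundary values as $p\downarrow0$. Its Poisson integral is holomorphic,
is bounded in modulus by $\kappa(1)$, and has the real continuous boundary values
$\kappa(\lambda)$ on $(0,\infty)$. By Schwarz reflection it extends across
$(0,\infty)$ with the same bound. Its modulus then has an interior maximum at
$\lambda=1$, which proves the claim.

It follows that
\[
\|\chi(p)-\chi(\lambda p)\|^2=F_1(p)+F_1(\lambda p)-2\Real F_\lambda(p)
\]
is a smooth even function of $p$ vanishing at $0$. It is therefore $O(p^2)$,
uniformly for $\frac12\leq\lambda\leq1$. Summing over dyadic intervals, we find
that $\chi(p)$ converges as $p\downarrow0$, with error $O(p)$.

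\smallskip\noindent\emph{Step 3: $\psi_\nu(p)=O(|p|^n)$ for every $\nu\in N_n$.}
This is clear for $n=0$. Assume it for $n$, let $\nu\in N_{n+1}$, and choose
$\nu'\in N_n$ with $m_n(\nu')=1$. Step 2 applies to both measures. Divide the
identity
\[
\int\psi_\nu(tp)\,\nu'(dt)=\int\psi_{\nu'}(tp)\,\nu(dt)
\]
by $p^n$ and let $p\downarrow0$. This gives $v_\nu=m_n(\nu)v_{\nu'}=0$. Step 2
and (\ref{reality}) now give $\psi_\nu(p)=O(|p|^{n+1})$.

\smallskip\noindent\emph{Step 4: proof of (\ref{taylor}).}
Below, $B_1,B_2,B_3$ denote constants independent of $n\geq1$, $\nu$ and
$r\in(0,1]$. Let $\nu\in N_n$ be supported in $[\frac14,1]$, with total variation
$\|\nu\|$. The function $\|\psi_\nu\|^2=\iint G_{s,t}\,\nu(ds)\nu(dt)$ vanishes
to order $2n$ at the origin. Taylor's formula and (\ref{gevrey}) give
$\|\psi_\nu(r)\|^2\leq\|\nu\|^2A^{2n+1}(2n)!\,r^{2n}$, so that
\begin{equation}\label{differences}
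\|\psi_\nu(r)\|\leq\|\nu\|\,B_1^n\,n!\,r^n.
\end{equation}

We now use Campanato's dyadic argument \cite{Ca}. Let $\Pi_r$ be the $\K$-valued
polynomial of degree less than $n$ that interpolates $\psi$ at $n$ equally spaced
points of $[r/4,r]$, the endpoints being included if $n>1$. On this interval the
moduli of the Lagrange basis polynomials have sum at most $2^{n-1}$. So for
$p\in[r/4,r]$, the difference $\psi(p)-\Pi_r(p)$ equals $\psi_\nu(r)$ for some
$\nu\in N_n$ supported in $[\frac14,1]$ with $\|\nu\|\leq2^n$. By
(\ref{differences}),
\[
\|\psi(p)-\Pi_r(p)\|\leq B_2^n\,n!\,r^n\qquad(r/4\leq p\leq r).
\]
Thus $\Pi_r-\Pi_{r/2}$ is bounded by $2B_2^nn!\,r^n$ on $[r/4,r/2]$. A polynomial
of degree less than $n$ that is bounded by $1$ on this interval is bounded by
$c^n$ on the complex disc $|p|\leq r$, with an absolute constant $c$. By Cauchy's
estimate, the coefficient of $p^j$ in $\Pi_r-\Pi_{r/2}$ has norm at most
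$B_3^nn!\,r^{n-j}$.

Since $j<n$, these bounds can be summed over $r,r/2,r/4,\ldots$. The polynomials
$\Pi_{r/2^k}$ therefore converge to a polynomial $\Pi_0$ with
$\|\Pi_r(p)-\Pi_0(p)\|\leq2nB_3^nn!\,r^n$ for $0\leq p\leq r$. The limit does not
depend on the initial $r$. Indeed, two limits differ by $O(\rho^n)$ on intervals
$[\rho/2,\rho]$ with $\rho\to0$, and a polynomial of degree less than $n$ with
this property vanishes. Hence $\|\psi(r)-\Pi_0(r)\|\leq B^nn!\,r^n$ for a
suitable $B$. Asymptotic expansions are unique, so the coefficients of $\Pi_0$ do
not depend on $n$, and its constant term is $\psi(0)=0$. This is (\ref{taylor}).

\smallskip\noindent\emph{Step 5: the coefficients span the range.}
Let $v\in\K$ be orthogonal to all the $v_j$, and put $f(p)=\ip{v}{\psi(p)}$.
Taking for $n$ the integer part of $1/(eBp)$ in (\ref{taylor}), we obtain
$|f(p)|\leq Ce^{-c/p}$ for small $p>0$, with $c>0$. Hence
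$\int_0^1\log|f(p)|\,dp=-\infty$. A bounded holomorphic function on the upper
half-plane with this property vanishes identically (\cite{Ga}, Chapter II).
\end{pf}

The expansion would exist under any decrease faster than all powers of $x$. The
square root in (\ref{rate}) is needed only to make the coefficients determine the
range of $\psi$. It is the same square root that appears in the Stieltjes moment
problem, where the weight $\exp(-x^\gamma)$ on a half-line is determined by its
moments exactly when $\gamma\geq1/2$.

\section{Relative Commutants}

We now bring in the algebra. The first observation is that membership of a vector
in $\overline{\C\Omega}$ can be tested by bounded bilinear forms. This will allow
us to take limits of operators whose norms diverge. The argument is the usual one
for affiliated symmetric operators, as in \cite{Da}, Section 3. Put $R_1=U(1)R$.

\begin{stmt}{Proposition 2}
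Let $\xi\in R$, and suppose that
\begin{equation}\label{bilinear}
\ip{\xi}{Y\eta}=\ip{\eta}{Y\xi}\qquad\text{for all }Y\in\M'
\end{equation}
and all $\eta$ in a set that, together with $\Omega$, spans a dense real subspace
of $R_1$. Then $\xi\in\overline{\C\Omega}$.
\end{stmt}

\begin{pf}{Proposition 2}
The relation holds for $\eta=\Omega$ because $\xi\in R$, and so by continuity it
holds for all $\eta\in R_1$. For $Z=YB$ with $Y\in\M'$ and $B\in\M_1^\sa$, it
reads
\[
\ip{\xi}{Z\Omega}=\ip{Z^*\Omega}{\xi}.
\]
Such products span a weakly dense $*$-subalgebra of $\N=\M'\vee\M_1$, so this
identity holds for every $Z\in\N$. Consequently
$\ip{Z_1\Omega}{Z_2\xi}=\ip{Z_1\xi}{Z_2\Omega}$ for $Z_1,Z_2\in\N$. As
$\N\Omega$ is dense, $Z\Omega\mapsto Z\xi$ is a well defined symmetric operator.
Its closure $X$ is affiliated with $\N'=\C$. If $E_k$ is the spectral projection
of $|X|$ for $[0,k]$, then $XE_k\in\C$ and $XE_k\Omega\to X\Omega=\xi$.
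\end{pf}

If $A,B\in\M^\sa$, then the difference of the two sides of (\ref{bilinear}) for
$\xi=A\Omega$ and $\eta=B\Omega$ is $\omega(Y[A,B])$. Its modulus is at most
\begin{equation}\label{defect}
\|Y\|\;\|[A,B]\Omega\|.
\end{equation}

Let $A\in\M^\sa$ be such that $\omega([A,\alpha_x\sigma_\lambda(A)])$ decreases
at the critical rate. Then Theorem 1 applies to
$\psi_0=A\Omega-\omega(A)\Omega$. Choose a function $k$ as in Section 2, and let
$\psi$ be the corresponding regularization, with coefficients $v_j$. Choose also
$n\geq1$, a measure $\nu\in N_n$ with $m_n(\nu)=1$, and a real
$g\in C_c^\infty(0,\infty)$. For $\lambda>0$ we define a self-adjoint element of
$\M$ by
\begin{equation}\label{approx}
A_\lambda=\lambda^{-n}\iiint g(y)\,k(s)\,
\alpha_y\sigma_{\lambda ts}(A)\,\frac{ds}s\,\nu(dt)\,dy .
\end{equation}
Since $m_0(\nu)=0$, the vector $A_\lambda\Omega$ is orthogonal to $\Omega$. It is
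the function $\hat g(p)\lambda^{-n}\psi_\nu(\lambda p)$, where
$\hat g(p)=\int g(y)e^{ipy}dy$. By (\ref{taylor}) and the boundedness of $\psi$,
we have $\|\psi_\nu(p)\|\leq Cp^n$ for all $p>0$, and $p^{-n}\psi_\nu(p)\to v_n$
as $p\downarrow0$. Dominated convergence gives
\begin{equation}\label{limit}
\lim_{\lambda\to0}A_\lambda\Omega=\hat g(p)\,p^n\,v_n
\end{equation}
in the norm of $\Hs$. For an open interval $I\subset(0,\infty)$, let $R_A(I)$ be
the real span of the vectors (\ref{limit}), for all $k$ and $n$ and all $g$
supported in $I$.

\begin{stmt}{Proposition 3}
We have $R_A(I)\subset R$, and $R_A((1,\infty))\subset R_1$. The closed complex
span of $R_A(I)$ does not depend on $I$, is invariant under $U$ and $D$, and
contains $A\Omega-\omega(A)\Omega$.
\end{stmt}

\begin{pf}{Proposition 3}
The inclusions hold because $A_\lambda\in\M_y$ whenever $g$ is supported in
$(y,\infty)$. For fixed $n\geq1$, the functions $\hat g(p)p^n$ with $g$ supported
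in $I$ are total in $L^2((0,\infty),dp/p)$. To see this, let $\phi$ be orthogonal
to all of them. Then $\int\overline{\phi(p)}\,p^{n-1}e^{ipy}dp$ is the
distributional boundary value of a function holomorphic for $\Imag y>0$. It
vanishes on $I$, hence everywhere, and so $\phi=0$.

The closed complex span of $R_A(I)$ is therefore $L^2((0,\infty),dp/p;\K_A)$,
where $\K_A$ is the closed span of the coefficients of all regularizations of
$\psi_0$. By the last assertion of Theorem 1, this space contains those
regularizations. It thus contains their limit point $\psi_0$.
\end{pf}

\begin{stmt}{Theorem 4}
Let $\D\subset\M^\sa$ be a set such that $\Omega$ and the vectors
$U(x)D(\lambda)A\Omega$, with $A\in\D$, $x\in\RR$ and $\lambda>0$, are total in
$\Hs$. Suppose that $\|[A,\alpha_x\sigma_\lambda(B)]\Omega\|$ decreases at the
critical rate for all $A,B\in\D$. Then $\Omega$ is cyclic for $\C$.
\end{stmt}

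\begin{pf}{Theorem 4}
The construction above applies to every element of $\D$. Let $A,B\in\D$. Form
$A_\lambda$ as in (\ref{approx}) with $g$ supported in $(0,1)$, and $B_\lambda$
from data $k',n',\nu',g'$ with $g'$ supported in $(1,\infty)$. By
(\ref{borchers}),
\[
\big\|[\alpha_y\sigma_{\lambda s}(A),\alpha_{y'}\sigma_{\lambda s'}(B)]\Omega\big\|
=\big\|[A,\alpha_{(y'-y)/\lambda s}\,\sigma_{s'/s}(B)]\Omega\big\|.
\]
In the integrals defining $[A_\lambda,B_\lambda]$, the difference $y'-y$ is
bounded below by a positive number, and the dilation parameters $s,s'$ stay in a
compact set. Hence, for some $\epsilon>0$,
\[
\|[A_\lambda,B_\lambda]\Omega\|\leq
C\lambda^{-n-n'}\exp(-\epsilon/\sqrt\lambda\,)\longrightarrow0
\qquad(\lambda\to0).
\]
By (\ref{defect}) and (\ref{limit}), the relation (\ref{bilinear}) holds for all
$\xi\in R_A((0,1))$ and $\eta\in R_B((1,\infty))$.

Let $L\subset R_1$ be the real span of $\Omega$ and the spaces $R_B((1,\infty))$,
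$B\in\D$. By Proposition 3 and the totality hypothesis, $L+iL$ is dense in $\Hs$.
The modular group of $\M_1$ is $U(1)D(\lambda)U(-1)$. It acts on the vectors
(\ref{limit}) by dilating $g$ about the point $1$ and multiplying by a real
constant, so it preserves $L$. A dense subspace of the domain of the Tomita
operator $S_1$ of $\M_1$ that is invariant under the modular group is a core for
$S_1$. Given $\eta\in R_1$, we can therefore find $\eta_k,\eta_k'\in L$ with
$\eta_k+i\eta_k'\to\eta$ and $\eta_k-i\eta_k'\to S_1\eta=\eta$. Thus $L$ is dense
in $R_1$.

Proposition 2 now gives $R_A((0,1))\subset\overline{\C\Omega}$ for every
$A\in\D$. By Proposition 3, these spaces and $\Omega$ are total in $\Hs$.
\end{pf}

The same method applies to one operator, if we know how it commutes with the rest
of the algebra when it is shrunk towards the origin.

\begin{stmt}{Theorem 5}
Let $A\in\M^\sa$ satisfy the following conditions:\\
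(i) $\omega([A,\alpha_x\sigma_\lambda(A)])$ decreases at the critical rate;\\
(ii) for every $B$ in some weakly dense $*$-subalgebra of $\M$ and every $n$, we
have $\|[\sigma_\lambda(A),\alpha_x(B)]\Omega\|=O(\lambda^n)$ as $\lambda\to0$,
uniformly for $x$ in compact subsets of $(0,\infty)$.\\
Then $A\Omega\in\overline{\C\Omega}$. In particular, a Borchers triple is
non-singular if and only if some non-scalar $A$ satisfies (i) and (ii).
\end{stmt}

\begin{pf}{Theorem 5}
Form $A_\lambda$ with $g$ supported in $(0,1)$, and let $B$ be a self-adjoint
element of the subalgebra. Since
\[
[\alpha_y\sigma_{\lambda s}(A),\alpha_1(B)]
=\alpha_y\big([\sigma_{\lambda s}(A),\alpha_{1-y}(B)]\big),
\]
condition (ii) gives $\|[A_\lambda,\alpha_1(B)]\Omega\|\to0$. So (\ref{bilinear})
holds for $\xi\in R_A((0,1))$ and $\eta=U(1)B\Omega$, and these vectors $\eta$
are dense in $R_1$. Propositions 2 and 3 give $A\Omega\in\overline{\C\Omega}$. If
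$A$ is not a scalar, then $A\Omega\notin\CC\Omega$, and so $\C\neq\CC1$.
Conversely, for $A\in\C^\sa$ the commutator in (i) vanishes when $x\geq1$, and
the commutator in (ii) vanishes when $\lambda\leq x$.
\end{pf}

\section{Lightlike Translations}

We shall use two published results. The first is that of \cite{GLW}: if $\Omega$
is cyclic for $\C$, then $(x,y)\mapsto\M_x\cap\M_y'$ extends to a strongly
additive local M\"obius covariant net on the circle, with translations $U$ and
vacuum $\Omega$, which assigns $\M$ to $(0,\infty)$. The second is Takesaki's
theorem \cite{Ta}: if a von Neumann subalgebra $\M^0\subset\M$ is invariant under
$\sigma$, then its modular operator on $\overline{\M^0\Omega}$ is the restriction
of $\Delta$, and $\M^0=\M$ if $\Omega$ is cyclic for $\M^0$.

\begin{stmt}{Theorem 6}
For a Borchers triple $(\M,U,\Omega)$ the following conditions are equivalent:\\
(a) $\Omega$ is cyclic for $\M\cap\M_1'$;\\
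(b) $\M$, $U$ and $\Omega$ are the algebra of the half-line $(0,\infty)$, the
translation group and the vacuum of a local M\"obius covariant net;\\
(c) there is a set $\mathcal S\subset\M^\sa$ such that the operators
$\alpha_x\sigma_\lambda(A)$, with $A\in\mathcal S$, $x\geq0$ and $\lambda>0$,
generate $\M$, and $\|[A,\alpha_x\sigma_\lambda(B)]\|$ decreases at the critical
rate for all $A,B\in\mathcal S$;\\
(d) there is a set $\D\subset\M^\sa$ such that $\Omega$ and the vectors
$U(x)D(\lambda)A\Omega$, $A\in\D$, are total in $\Hs$, and
$\|[A,\alpha_x\sigma_\lambda(B)]\Omega\|$ decreases at the critical rate for all
$A,B\in\D$.
\end{stmt}

\begin{pf}{Theorem 6}
That (a) implies (b) is the result of \cite{GLW}. The converse follows from
locality and the Reeh--Schlieder property. If (a) holds, take
$\mathcal S=\C^\sa$. The commutators in (c) then vanish for $x\geq1$, and the
algebras $\sigma_\lambda(\C)$ generate $\M$ by Takesaki's theorem.

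Suppose that (c) holds. For $A,B\in\mathcal S$ we have
\[
\|[\alpha_y\sigma_s(A),\alpha_x\sigma_\lambda\alpha_{y'}\sigma_{s'}(B)]\|
=\|[A,\alpha_{(x+\lambda y'-y)/s}\,\sigma_{\lambda s'/s}(B)]\|.
\]
For fixed $y,y'\geq0$ and $s,s'>0$, this decreases at the critical rate. By the
Leibniz rule, the same is true for any two polynomials in the generators. The
self-adjoint polynomials thus form a set $\D$ as in (d). Finally, (d) implies (a)
by Theorem 4.
\end{pf}

In particular, one operator with rapidly decreasing self-commutators already
generates a conformal field theory.

\begin{stmt}{Corollary 7}
Let $A\in\M^\sa$ be non-scalar, and suppose that
$\|[A,\alpha_x\sigma_\lambda(A)]\|$ decreases at the critical rate. Let $\M^0$ be
the von Neumann algebra generated by the $\alpha_x\sigma_\lambda(A)$ with
$x\geq0$ and $\lambda>0$. Then $\M^0$, acting on $\overline{\M^0\Omega}$, is the
half-line algebra of a non-trivial local M\"obius covariant net.
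\end{stmt}

\begin{pf}{Corollary 7}
The subspace $\overline{\M^0\Omega}$ is invariant under $U(x)$ for $x\geq0$, and
hence for all $x$ because $P$ is positive. The restrictions of $\M^0$ and $U$
form a Borchers triple. By Takesaki's theorem its modular group is the
restriction of $\sigma$, so it satisfies (c) with $\mathcal S=\{A\}$.
\end{pf}

The local operators of this subtheory need not commute with all of $\M_1$, as the
free products of \cite{LTU} show. Condition (ii) of Theorem 5 supplies what is
missing.

\section{Poisson Algebras}

We now show that the exponent $1/2$ cannot be lowered. The construction is an
instance of Poissonization, the Fock space form of the non-commutative Poisson
process, which is developed for general weights by Chen and Junge \cite{CJ}. What
is particular here is the weight. It is $\mathrm{Tr}(\delta\,\cdot\,)$, where
$\delta$ is a one-particle modular operator. A translation into the wedge
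preserves this weight on its domain of finiteness, but maps that domain onto a
smaller one. This phenomenon, of distinct weights agreeing on a dense subalgebra,
goes back to Pedersen and Takesaki \cite{PT}. We give a direct construction, in
two spacetime dimensions so that it can be used again in Section 6.

Let $\h=L^2((0,\infty),dp/p)$. Let $(\delta^{it}f)(p)=f(e^{-2\pi t}p)$, let $j$
be complex conjugation, and fix $m>0$. For $a=(a_0,a_1)\in\RR^2$, let $t(a)$ be
multiplication by
\[
\exp\Big(\frac i2\big[(a_0+a_1)\,p+(a_0-a_1)\,m^2/p\big]\Big).
\]
This is the one-particle translation group of mass $m$. The domain
$\F$ of $\delta^{1/2}$ consists of the $f$ for which $f(e^z)$ belongs to the
Hardy space of the strip $0<\Imag z<\pi$, and
$(j\delta^{1/2}f)(p)=\overline{f(-p)}$. For $a\in\overline{W_R}$ the multiplier
$t(a)$ is bounded on the upper half-plane, and takes conjugate values at $p$ and
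$-p$. Thus
\begin{equation}\label{onep}
j\delta^{1/2}t(a)\supset t(a)\,j\delta^{1/2}\qquad(a\in\overline{W_R}).
\end{equation}

Let $Q=L(\mathbb F_2)\,\bar\otimes\,L^\infty[0,1]$, where $L(\mathbb F_2)$ is the
free group factor, and give $Q$ its natural tracial state. Write $\hat q$ for
$q\in Q$ regarded as a vector of $L^2(Q)$. On $\kk=\h\otimes\h\otimes L^2(Q)$ put
\[
\hat t(a)=t(a)\otimes t(a)\otimes1,\qquad
\hat\delta^{it}=\delta^{it}\otimes\delta^{it}\otimes1,\qquad
\jj(f\otimes g\otimes\hat q)=jg\otimes jf\otimes\widehat{q^*}.
\]
Let $\al$ be the $*$-algebra spanned by the operators
$|f\rangle\langle g|\otimes q$ with $f,g\in\F$ and $q\in Q$. It acts on the first
factor of $\kk$, and by left multiplication on the third. Define a linear map
$\eta:\al\to\kk$ by
\[
\eta(|f\rangle\langle g|\otimes q)=f\otimes j\delta^{1/2}g\otimes\hat q .
\]
From the definitions and (\ref{onep}) we have, for $y,y'\in\al$ and
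$a\in\overline{W_R}$,
\begin{equation}\label{eta}
\begin{gathered}
\eta(yy')=y\,\eta(y'),\qquad \jj\hat\delta^{1/2}\eta(y)=\eta(y^*),\\
\eta\big(\hat t(a)y\hat t(-a)\big)=\hat t(a)\eta(y),\qquad
\eta\big(\hat\delta^{it}y\hat\delta^{-it}\big)=\hat\delta^{it}\eta(y).
\end{gathered}
\end{equation}

Let $\Hs$ be the symmetric Fock space over $\kk$, with exponential vectors
$\ev(\zeta)$ and vacuum $\Omega=\ev(0)$. The Weyl operators and the second
quantization of a contraction $c$ are given by
\[
\w(b)\ev(\zeta)=e^{-\|b\|^2/2-\ip b\zeta}\,\ev(\zeta+b),\qquad
\Gamma_0(c)\ev(\zeta)=\ev(c\zeta).
\]
A direct calculation gives
\begin{equation}\label{displace}
\w(-b)\Gamma_0(c)\w(b)\,\ev(\zeta)
=e^{\ip{b}{(c-1)b}+\ip{b}{(c-1)\zeta}}\;\ev\big(c\zeta+(c-1)b\big).
\end{equation}
If $c-1=E(c-1)E$ for a projection $E$, this operator depends on $b$ only through
$Eb$. Now let $c\in1+\al$ be a contraction. Choose a projection $E\in\al$, of the
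form $E_0\otimes1$ with $E_0$ of finite rank, such that $c-1=E(c-1)E$. Define
\[
\Gamma(c)=\w(-b)\Gamma_0(c)\w(b),\qquad\text{for any $b$ with }Eb=\eta(E).
\]
By the first relation of (\ref{eta}), enlarging $E$ does not change $\Gamma(c)$.
Hence $\Gamma$ is well defined, and it preserves products and adjoints. Also
\begin{equation}\label{vac}
\Gamma(c)\Omega=e^{\ip{b}{(c-1)b}}\,\ev(\eta(c-1)).
\end{equation}

For a unit vector $f\in\F$ and a contraction $q\in Q$, put
\[
e_f=|f\rangle\langle f|\otimes1,\qquad
c(f,q)=1+|f\rangle\langle f|\otimes(q-1).
\]
For a linear subspace $\F_0\subset\F$, let $\D(\F_0)$ be the unital $*$-algebra
generated by the $\Gamma(c(f,q))$ with $f\in\F_0$ and $\|q\|<1$. Its weak closure
also contains those with $\|q\|=1$. Finally, let
\[
\M=\D(\F)'',\qquad T(a)=\Gamma_0(\hat t(a)),\qquad U(x)=T(x(\hat x_0+\hat x_1)).
\]

We shall repeatedly displace two such operators at once. For unit vectors
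$f,g\in\F$ put
\begin{equation}\label{joint}
\theta=f\otimes jg\otimes\hat1,\qquad \ell=\ip{f}{\delta^{1/2}g},\qquad
b=\eta(e_f)+\jj\eta(e_g)-\ell\theta .
\end{equation}
The projections $e=e_f$ and $e'=\jj e_g\jj$ commute. Since $\delta^{1/2}$ is
symmetric, we have $e'\eta(e_f)=e\,\jj\eta(e_g)=\ell\theta$. Therefore
$eb=\eta(e_f)$, $e'b=\jj\eta(e_g)$ and $ee'b=\ell\theta$. Define $J$ by
$J\ev(\zeta)=\ev(\jj\zeta)$. Then
\begin{equation}\label{both}
\begin{aligned}
\Gamma(c(f,q))&=\w(-b)\,\Gamma_0(c(f,q))\,\w(b),\\
J\,\Gamma(c(g,q'))\,J&=\w(-b)\,\Gamma_0(\jj c(g,q')\jj)\,\w(b).
\end{aligned}
\end{equation}

\begin{stmt}{Proposition 8}
The vector $\Omega$ is cyclic and separating for $\M$, with modular conjugation
$J$ and modular group $\Delta^{it}=\Gamma_0(\hat\delta^{it})$. We have
$T(a)\M T(-a)\subset\M$ for $a\in\overline{W_R}$, and $(\M,U,\Omega)$ is a
Borchers triple. If $\F_0\subset\F$ is dense in $\h$ and invariant under all
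$\delta^{it}$, then $\D(\F_0)$ is weakly dense in $\M$ and invariant under the
modular group.
\end{stmt}

\begin{pf}{Proposition 8}
Such an $\F_0$ is a core for $\delta^{1/2}$. By polarization, the vectors
$\eta(|f\rangle\langle f|\otimes h)$ with $f\in\F_0$ and $h=h^*\in Q$ are
therefore total in $\kk$. Put
\[
c_s=c(f_1,e^{is_1h_1})\cdots c(f_n,e^{is_nh_n}).
\]
By (\ref{vac}), the vector $\ev(\eta(c_s-1))$ lies in
$\overline{\D(\F_0)\Omega}$. Its derivative $\partial_{s_1}\cdots\partial_{s_n}$
at $s=0$ is a non-zero multiple of the symmetrized product of the
$\eta(|f_i\rangle\langle f_i|\otimes h_i)$, plus terms with fewer particles. By
induction on $n$, the vector $\Omega$ is cyclic for $\D(\F_0)$.

The operators $c(f,q)$ and $\jj c(g,q')\jj$ commute, so (\ref{both}) shows that
$J\M J\subset\M'$. Hence $\Omega$ is separating for $\M$.

By (\ref{eta}), conjugation by $\Gamma_0(\hat\delta^{it})$ takes
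$\Gamma(c(f,q))$ to $\Gamma(c(\delta^{it}f,q))$. Likewise, conjugation by $T(a)$
with $a\in\overline{W_R}$ takes it to $\Gamma(c(t(a)f,q))$. Let $\tilde\Delta$ be
the positive operator with $\tilde\Delta^{it}=\Gamma_0(\hat\delta^{it})$. By
(\ref{eta}) and (\ref{vac}), we have $J\tilde\Delta^{1/2}A\Omega=A^*\Omega$ for
$A\in\D(\F)$. The space $\D(\F)\Omega$ is a core for the Tomita operator of $\M$.
It is also a core for $\tilde\Delta^{1/2}$, being dense and invariant. This
identifies the modular objects.

The generator of $U$ is the second quantization of a positive operator with
trivial kernel, which gives the remaining properties of a Borchers triple. The
last assertion follows from Takesaki's theorem.
\end{pf}

The commutators in $\M$ are controlled, in norm, by scalar products in $\h$.

\begin{stmt}{Proposition 9}
For each $r<1$ there is a constant $C_r$ such that
\[
\big\|[\Gamma(c(f,q)),\Gamma(c(g,q'))]\big\|\leq C_r\,|\ip fg|
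\]
for all unit vectors $f,g\in\F$ and all $q,q'\in Q$ of norm at most $r$.
\end{stmt}

\begin{pf}{Proposition 9}
Let $s=|\ip fg|$, $c_1=c(f,q)$ and $c_2=c(g,q')$. It suffices to treat small $s$,
since the commutator has norm at most $2$. Let $E_0$ project onto the span of $f$
and $g$, and let $E=E_0\otimes1$. Conjugation by $\w(\eta(E))$ turns the
commutator into $\Gamma_0(c_1c_2)-\Gamma_0(c_2c_1)$.

Both $c_1c_2$ and $c_2c_1$ are the identity on $(1-E)\kk$. On $E\kk$ they have
norm at most $r+Cs$, with an absolute constant $C$. To see this, replace $g$ by a
unit vector in the range of $E_0$ that is orthogonal to $f$ and within $2s$ of
$g$; the product then becomes the diagonal matrix with entries $q,q'$. For small
$s$ these norms are thus at most $r'=(1+r)/2$. On the $n$-th tensor power of
$E\kk$, the two second quantizations then differ by at most
$n\,r'^{\,n-1}\|[c_1,c_2]\|$. The numbers $n\,r'^{\,n-1}$ are bounded, and
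$\|[c_1,c_2]\|\leq8s$.
\end{pf}

\begin{stmt}{Theorem 10}
The Borchers triple $(\M,U,\Omega)$ just constructed has the following
properties.\\
(i) For every $\gamma<1/2$ there is a weakly dense $*$-subalgebra of $\M$,
invariant under the modular group, any two elements of which satisfy
\[
\sup_{\lambda>0}\|[A,\alpha_x\sigma_\lambda(B)]\|=O(\exp(-x^\gamma))
\qquad(x\to\infty).
\]
They also satisfy $\|[A,\sigma_\lambda(B)]\|\to0$ as $\lambda\to0$ or
$\lambda\to\infty$.\\
(ii) $\M\cap T(a)\M'T(-a)=\CC1$ for every $a\in\overline{W_R}$. In particular,
the triple is singular.\\
(iii) $\M$ is a non-injective factor.
\end{stmt}

\begin{pf}{Theorem 10}
(i) Choose $0<\kappa<1$ with $\kappa/(1+\kappa)>\gamma$, and put
\[
f_\kappa(p)=\exp\big(-(-ip)^{-\kappa}-(-ip)^{1/2}\big),
\]
using principal branches. Choose $\vartheta\in(0,\pi/2)$ with
$\kappa(\pi/2+\vartheta)<\pi/2$. In the sector $-\vartheta\leq\arg p\leq\pi$ we
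then have
\[
|f_\kappa(p)|\leq\exp(-c|p|^{-\kappa}-c|p|^{1/2})
\]
with $c>0$. In particular $f_\kappa\in\F$. Let $\F_\kappa$ be the span of the
dilates of $f_\kappa$. It is dense in $\h$, because the Mellin transform of
$f_\kappa$ is entire and does not vanish identically.

We rotate the contour of the following integral to the ray $\arg p=\vartheta$,
where $|f_\kappa(\lambda p)|\leq1$. This gives, uniformly in $\lambda>0$,
\begin{align*}
\Big|\int_0^\infty\overline{f_\kappa(\bar p)}\,e^{ixp}f_\kappa(\lambda p)\,
\frac{dp}p\Big|
&\leq\int_0^\infty
\exp\big(-c\rho^{-\kappa}-c\rho^{1/2}-x\rho\sin\vartheta\big)\frac{d\rho}\rho\\
&\leq C\exp\big(-c'x^{\kappa/(1+\kappa)}\big),
\end{align*}
since $\rho^{-\kappa}+x\rho\geq x^{\kappa/(1+\kappa)}$ for all $\rho>0$. The same
bound, with other constants, holds for any two elements of $\F_\kappa$.
Proposition 9 and the Leibniz rule now give the first assertion for
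$\D(\F_\kappa)$, which is weakly dense by Proposition 8. The second follows in
the same way, because $\delta^{it}\to0$ weakly as $|t|\to\infty$.

(ii) We show that $\N=\M'\vee T(a)\M T(-a)$ contains every Weyl operator. Take
unit vectors $f\in t(a)\F$ and $g\in\F$, and use the notation (\ref{joint}).
Write $N(E)$ for the number operator of a projection $E$ on $\kk$. For an
interval $S\subset[0,1]$, let $z_S$ be the corresponding central projection of
$Q$. Taking $q=q'=e^{isz_S}$ in (\ref{both}), we see that the commuting operators
$N(ez_S)$ and $N(e'z_S)$ are affiliated with $\w(b)\N\w(-b)$.

Let $S_1,\ldots,S_k$ be the partition of $[0,1]$ into $k$ equal intervals.
Vectors with $n$ particles are functions of $n$ variables in $[0,1]$, and these
variables are distinct almost everywhere. So on each $n$-particle space,
\[
\sum_iN(ez_{S_i})\,N(e'z_{S_i})\longrightarrow N(ee')
\]
strongly as $k\to\infty$. Hence
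$e^{i\pi N(ee')}=\Gamma_0(1-2ee')$ belongs to $\w(b)\N\w(-b)$. Since
$ee'b=\ell\theta$, the remark after (\ref{displace}) gives
\begin{equation}\label{reflect}
\w(-\ell\theta)\,\Gamma_0(1-2ee')\,\w(\ell\theta)\in\N .
\end{equation}

Now we use the unboundedness of $\delta^{1/2}$ to vary $\ell$ while keeping $f$
and $g$ essentially fixed. As $t(a)\F$ is dense, there are unit vectors
$\tilde f_k\in t(a)\F$ and $\tilde g_k\in\F$ with
$\mu_k=\ip{\tilde f_k}{\delta^{1/2}\tilde g_k}\to+\infty$. Given $\ell'\in\CC$,
let $f_k$ and $g_k$ be the normalizations of
\[
f+\mu_k^{-1/2}\tilde f_k\qquad\text{and}\qquad
g+(\ell'-\ell)\mu_k^{-1/2}\tilde g_k .
\]
Then $f_k\to f$ and $g_k\to g$. Moreover
$\ip{f_k}{\delta^{1/2}g_k}\to\ell'$; the cross terms tend to zero because $f$ and
$g$ both lie in the domain of $\delta^{1/2}$. Apply (\ref{reflect}) to $f_k,g_k$
and take the strong limit. We find that (\ref{reflect}) holds with an arbitrary
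complex number $\ell'$ in place of $\ell$.

The product of this operator with the one for $\ell'=0$ is $\w(-2\ell'\theta)$.
Conjugating by $\Gamma(c(f,q))$ with $q$ unitary, we obtain a multiple of
$\w(-2\ell'f\otimes jg\otimes\hat q)$. The set of $\zeta$ with $\w(\zeta)\in\N$
is a closed additive group, and we have shown that it contains a total family of
complex lines. It is therefore all of $\kk$, and $\N=B(\Hs)$.

(iii) The case $a=0$ of (ii) says that $\M$ is a factor. Take $g=f$ in
(\ref{joint}), so that $\jj b=b$. Put $\tilde\M=\w(b)\M\w(-b)$, and let
$E_1\in\tilde\M$ be the spectral projection of $N(e)$ for the eigenvalue $1$. On
the range of $E_1$ exactly one particle lies in $e\kk$. Letting $q\in Q$ act on
that particle defines a $*$-homomorphism $\pi$ of $Q$. For unitary $q$ we have
$\pi(q)=E_1\Gamma_0(c(f,q))$, so $\pi$ takes its values in $\tilde\M$. Likewise
$J\pi(q)J\in\tilde\M'$.

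The one-particle vector $\theta$ is fixed by $\pi(q)J\pi(q)J$ for every unitary
$q$. Let $q_1,\ldots,q_4$ be the generators of $\mathbb F_2$ and their inverses.
Then
\[
\Big\|\sum_i\pi(q_i)\,J\pi(q_i)J\Big\|\geq4,\qquad
\Big\|\sum_i\pi(q_i)\otimes J\pi(q_i)J\Big\|_{\min}
\leq\Big\|\sum_iq_i\otimes\bar q_i\Big\|_{\min}=2\sqrt3,
\]
the last value being given by Fell's absorption principle and Kesten's theorem
\cite{Ke}. For an injective factor, multiplication from the algebraic tensor
product of the factor and its commutant is contractive in the minimal norm
\cite{Co,EL}. So $\tilde\M$, and with it $\M$, is not injective.
\end{pf}

\section{Local Algebras}

A two-dimensional Borchers triple consists of a von Neumann algebra $\M$ with a
cyclic and separating vector $\Omega$, and a representation $T$ of $\RR^2$ that
fixes $\Omega$, has its spectrum in the closed forward light cone, and satisfies
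$T(a)\M T(-a)\subset\M$ for $a\in\overline{W_R}$. One regards $\M$ as the algebra
of $W_R$. Up to translation, the algebras of double cones are then
\[
\mathcal A_a=\M\cap T(a)\M'T(-a),\qquad a\in W_R.
\]
The usual way to prove that they are non-trivial is through the split property
\cite{BL}. Our results give a different sufficient condition. They also show that
exponential decrease of commutators in spacelike directions cannot take its
place.

\begin{stmt}{Theorem 11}
(i) Let $(\M,T,\Omega)$ be a two-dimensional Borchers triple, and suppose that
only the multiples of $\Omega$ are invariant under
$U(x)=T(x(\hat x_0+\hat x_1))$. If $(\M,U,\Omega)$ satisfies condition (c) or (d)
of Theorem 6, then $\Omega$ is cyclic for every $\mathcal A_a$.\\
(ii) For each $m>0$ there is a two-dimensional Borchers triple with a unique
vacuum and mass gap $2m$ for which every $\mathcal A_a$ is trivial, although $\M$
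has a weakly dense $*$-subalgebra, invariant under the modular group, any two
elements of which satisfy
\[
\|[A,T(a)BT(-a)]\|\leq C_{A,B}\exp\big(-m\sqrt{a_1^2-a_0^2}\,\big)
\]
for all spacelike $a$.
\end{stmt}

\begin{pf}{Theorem 11}
(i) Each $a\in W_R$ is the sum of $x(\hat x_0+\hat x_1)$, with $x>0$, and a
vector in $\overline{W_R}$. Hence $\mathcal A_a$ contains
$\M\cap\M_x'=\sigma_x(\C)$, and Theorem 6 applies.

(ii) Take the triple of Section 5. The mass operator of $\hat t$ has spectrum
$[2m,\infty)$, and the algebras $\mathcal A_a$ are trivial by Theorem 10. Let
$\F_0$ be the span of the dilates of $\exp(-(\log p)^2)$, a dense subspace of
$\h$ contained in $\F$. For $f,g\in\F_0$ and $a\in W_R$, the contour in
$\ip{f}{t(a)g}$ can be rotated to $p=i\rho$. There the multiplier $t(a)$ equals
\[
\exp\Big(-\frac12\big[(a_1+a_0)\rho+(a_1-a_0)m^2/\rho\big]\Big)
\leq\exp\big(-m\sqrt{a_1^2-a_0^2}\,\big).
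\]
Propositions 8 and 9 and the Leibniz rule give the assertion for $\D(\F_0)$ and
$a\in W_R$. For $a\in-W_R$, exchange $A$ and $B$.
\end{pf}

Two questions are not settled here. Theorems 6 and 10 determine the critical
exponent, but they leave a gap between $\exp(-\epsilon\sqrt x)$ and the rates
$\exp(-x^\gamma)$, which contains for example $\exp(-\sqrt x/\log x)$. Secondly,
Theorem 10 shows that no rate $\exp(-x^\gamma)$ with $\gamma<1/2$ can force a
half-line algebra to be injective. We do not know whether strict locality does,
that is, whether the algebra of every standard Borchers triple is injective.

\end{document}
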